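# Aggregation of arbitrary affine estimators: the optimal constant, and linear aggregation without assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec showed that $M$ affine estimators of a Gaussian mean can be aggregated on the same data at price $30\phi^2\sigma^2(x+2\log M)$, where $\phi\ge1$ depends on operator norms. We remove $\phi$ and replace 30 by 8. Against any fixed candidate our price is $8\sigma^2\log(M/\delta)$, and this constant 8 is optimal. The optimal constant for deterministic candidates is 4, so reusing the data costs exactly a factor of two. We also solve linear and sparse aggregation of affine estimators with no assumption on the matrices, the intercepts or the mean. Finally, we show that no dimension-free bound holds for Lipschitz estimators.

## 1. Setting and previous results

We observe $y=f+\sigma\xi$, where $f\in\mathbb R^n$ is unknown, $\sigma>0$ is known and $\xi\sim N(0,I)$. We are given $M\ge2$ estimators $\hat\mu_j=A_jy+b_j$, with $A_j$ and $b_j$ deterministic. For $\theta\in\mathbb R^M$ write $\hat\mu_\theta=\sum_j\theta_j\hat\mu_j$ and $A_\theta=\sum_j\theta_jA_j$. Let $\Lambda$ be the probability simplex. The excess loss of an estimator $\hat\mu$ over candidate $k$ is
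$$\mathcal E_k=\|\hat\mu-f\|^2-\|\hat\mu_k-f\|^2 .$$

To my knowledge, the best previous results are the following.

**Model-selection aggregation.** Bellec [1, Theorem 2.1], improving on [3], proved that $Q$-aggregation satisfies
$$\mathbb P\Big(\max_k\mathcal E_k>30\phi^2\sigma^2(x+2\log M)\Big)\le e^{-x},\qquad \mathbb E\max_k\mathcal E_k\le60\phi^2\sigma^2\log M, \tag{1}$$
where $\phi=\max(1,\frac12\max_{j,k}\|A_j-A_k\|_{\rm op})$.

Better constants are known for special families:

- For orthogonal projections, $\mathbb E\mathcal E_k\le4\sigma^2\log M$ (Leung and Barron [7]). Dalalyan and Salmon [4] extend this under a trace condition.
- For commuting positive semidefinite matrices with $b_j=0$, $\mathbb E\mathcal E_k\le8\sigma^2\log M$ [4].
- For deterministic candidates (all $A_j=0$), $\mathbb P(\mathcal E_k>4\sigma^2\log(M/\delta))\le\delta$ (Dai, Rigollet and Zhang [2, Theorem 3.1]).

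**Convex and linear aggregation.** Bellec [1, §7.2] left open linear aggregation, as well as the convex rate for $M<\sqrt n$. Peng [8] recently obtained the convex rate, with constants depending on $\max_j\|A_j\|_{\rm op}$. He obtained the linear rate for bounded $f$ and for families satisfying a lower bound on their minimum stable rank. His upper bounds allow sub-Gaussian noise.

## 2. New results

In Theorems 1, 3 and 4, the dimension $n$, the mean $f$, the matrices $A_j$ and the vectors $b_j$ are arbitrary. The estimators do not depend on the confidence level.

**Theorem 1.** Let $w\in\Lambda$ have positive entries. There is a convex combination $\hat\mu$ of the candidates, computed from $O(M^2)$ determinants and one convex program, such that
$$\mathbb E\exp\big(\mathcal E_k/(8\sigma^2)\big)\le1/w_k\qquad\text{for every }k. \tag{2}$$
In particular, for uniform $w$ and all $k$, $\delta\in(0,1)$ and $x>0$,
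$$\mathbb P\big(\mathcal E_k>8\sigma^2\log(M/\delta)\big)\le\delta,\qquad \mathbb E\mathcal E_k\le8\sigma^2\log M, \tag{3}$$
$$\mathbb P\Big(\max_k\mathcal E_k>8\sigma^2(x+2\log M)\Big)\le e^{-x},\qquad \mathbb E\max_k\mathcal E_k\le16\sigma^2\log M. \tag{4}$$

Thus (4) improves (1) for every family. A new procedure is necessary, because the estimator of [1] admits no bound free of $\phi$ (see the end of Section 3).

**Theorem 2.** Fix $\alpha>0$ and $\eta\in(0,1)$. For all large $M$ there exist $n$ and diagonal matrices $0\preceq A_j\preceq I$, with $b_j=0$, such that every estimator satisfies, for some $f$ and $k$,
$$\mathbb P_f\big(\mathcal E_k>4(1-\eta)(1+\sqrt\alpha)^2\sigma^2\log M\big)>M^{-\alpha}. \tag{5}$$
There is also such a family for which every estimator has $\sup_{f,k}\mathbb E_f\mathcal E_k\ge4(1-\eta)\sigma^2\log M$. Both statements hold for deterministic candidates with 2 in place of 4.

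Take $\alpha=1$ and $\delta=1/M$, and compare with (3) and [2]. The smallest universal constant $c$ for which one can guarantee $\mathbb P(\mathcal E_k>c\sigma^2\log(M/\delta))\le\delta$ is therefore
$$c=8\ \text{ for affine candidates},\qquad c=4\ \text{ for deterministic candidates}.$$
The first question of [1] asks whether dependence on the data has a cost. It does not change the rate, but it doubles this constant.

For linear aggregation, let
$$V(y)=\operatorname{span}(\hat\mu_1(y),\dots,\hat\mu_M(y)),\qquad D=\max_y\dim V(y)\le\min(M,n),$$
and let $P_y$ be the orthogonal projection onto $V(y)$.

**Theorem 3.** There is an estimator $\hat p\in V(y)$ such that
$$\mathbb E\exp\Big(\frac{\|\hat p-P_yf\|^2}{1024\,\sigma^2}\Big)\le e^{5D}. \tag{6}$$
Hence, with probability at least $1-e^{-x}$,
$$\|\hat p-f\|^2\le\min_{\theta\in\mathbb R^M}\|\hat\mu_\theta-f\|^2+1024\,\sigma^2(5D+x).$$

The order $\sigma^2D$ is optimal already for a fixed subspace. This settles the linear aggregation problem of [1], without the stable-rank and boundedness conditions of [8].

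**Theorem 4.** There are an absolute constant $C$ and an estimator $\tilde\mu\in V(y)$ such that, with probability at least $1-e^{-x}$, simultaneously for all $\theta\in\mathbb R^M$,
$$\|\tilde\mu-f\|^2\le\|\hat\mu_\theta-f\|^2+C\sigma^2\Big(\min\Big\{D,\ |\theta|_0\log\frac{eM}{|\theta|_0}\Big\}+1+x\Big). \tag{7}$$
Here $|\theta|_0$ counts nonzero entries, and the minimum is $0$ at $\theta=0$. On the same event, with $\rho=\max_{j,k}\|\hat\mu_j-\hat\mu_k\|$,
$$\|\tilde\mu-f\|^2\le\min_{\theta\in\Lambda}\|\hat\mu_\theta-f\|^2+C\min\Big\{\sigma^2D,\ \min_{1\le s\le M}\Big(\frac{\rho^2}s+\sigma^2s\log\frac{eM}s\Big)\Big\}+C\sigma^2(1+x), \tag{8}$$
where $s$ ranges over integers.

These are the optimal rates known for deterministic dictionaries [10]. For example, when $\rho^2\lesssim n\sigma^2$ and $\log M\le n$, (8) gives the convex rate $\sigma^2\min\{M,\sqrt{n\log(1+M/\sqrt n)}\}$.

The only remaining hypothesis on the candidates is that they are affine. Dalalyan and Salmon [4, §3.3] ask about more general estimators. Even smooth contractions cannot be aggregated at a dimension-free price.

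**Proposition 5.** There is $c>0$ such that, for all large $n$, there exist two smooth, coordinatewise increasing, 1-Lipschitz estimators for which every estimator has $\sup_f\max_{k=1,2}\mathbb E_f\mathcal E_k\ge c\sigma^2\log n$.

**Limitations.** The constant 8 is proved optimal for the deviation bound in (3). For the deviation bound in (4), Theorem 2 with $\alpha=4$ only places the best constant in $[6,8]$. For the expectation bound in (3), it lies in $[4,8]$. The constants in Theorems 3 and 4 are not optimized, and I do not claim that those estimators are computationally efficient.

In all proofs we rescale so that $\sigma=1$.

## 3. Proof of Theorem 1

We replace the trace in Mallows' criterion by a nonlinear function of the difference of two matrices. For a real $n\times n$ matrix $B$, define
$$\Delta(B)=\det\frac{I+(I-B/2)^T(I-B/2)}2,\qquad \tau(B)=\log\frac{\Delta(-B)}{\Delta(B)} .$$
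The function $\tau$ is continuous and odd, and $\tau(tB)=t\operatorname{Tr}B+O(t^3)$ as $t\to0$.

**Lemma 6.** For every $B$ and every $v\in\mathbb R^n$, the vector $g=B\xi+v$ satisfies
$$\mathbb E\exp\Big(\tfrac14\big[\langle g,\xi\rangle-\tau(B)\big]-\tfrac1{16}\|g\|^2\Big)\le1 .$$

*Proof.* We have
$$\tfrac12\|\xi\|^2-\tfrac14\langle g,\xi\rangle+\tfrac1{16}\|g\|^2=\tfrac14\|\xi\|^2+\tfrac14\|\xi-g/2\|^2 .$$
The right side is a nonnegative quadratic function of $\xi$ whose Hessian is positive definite with determinant $\Delta(B)$. By Gaussian integration, the expectation is at most
$$\Delta(B)^{-1/2}e^{-\tau(B)/4}=\big(\Delta(B)\Delta(-B)\big)^{-1/4}.$$
It remains to show that $\Delta(B)\Delta(-B)\ge1$.

A matrix $R$ with complex eigenvalues $r_i$ satisfies Weyl's inequality $\det(I+R^*R)\ge\prod_i(1+|r_i|^2)$. Indeed, by Schur's theorem we may take $R$ triangular. By Cauchy–Binet, the determinant is the sum of the squared moduli of all square minors of $R$, including the empty one. The principal minors alone give the product.

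Apply this to $R=I\mp B/2$. If $\lambda_i$ are the eigenvalues of $B$, then
$$\Delta(\pm B)\ge\prod_i\Big(1+\frac{|\lambda_i|^2}8\mp\frac{\operatorname{Re}\lambda_i}2\Big),$$
and all factors are positive. Therefore
$$\Delta(B)\Delta(-B)\ge\prod_i\Big[\Big(1+\frac{|\lambda_i|^2}8\Big)^2-\frac{(\operatorname{Re}\lambda_i)^2}4\Big]\ge1.\qquad\square$$

In general, the numbers $\tau(A_j-A_k)$ are not differences of individual penalties. We therefore need a version of $Q$-aggregation [2, 9] that uses only pairwise comparisons, in the spirit of the test-based estimators of Le Cam and Birgé. The next lemma extends the argument of [1, Proposition 3.2].

**Lemma 7.** Let $u_1,\dots,u_N\in\mathbb R^n$ and let $a_{jk}=-a_{kj}$ be real numbers. For $\theta$ in the simplex of $\mathbb R^N$, put $u_\theta=\sum_j\theta_ju_j$ and
$$\Psi_k(\theta)=\|u_\theta-u_k\|^2+\sum_j\theta_j\big(a_{jk}-\tfrac12\|u_j-u_k\|^2\big).$$
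Let $\hat\theta$ be the minimizer of least norm of the convex function $\max_k\Psi_k$ over the simplex. Then, for all $f$ and $k$,
$$\|u_{\hat\theta}-f\|^2-\|u_k-f\|^2\le\max_j\Big(\|u_j-f\|^2-\|u_k-f\|^2-a_{jk}-\tfrac12\|u_j-u_k\|^2\Big). \tag{9}$$

*Proof.* For every $z\in\mathbb R^n$,
$$\sum_j\theta_j\|u_j-z\|^2=\|u_\theta-z\|^2+\sum_j\theta_j\|u_j-u_\theta\|^2. \tag{10}$$
Together with antisymmetry, this gives $\sum_k\theta_k\Psi_k(\theta)=0$ for every $\theta$. The function $\sum_k\theta'_k\Psi_k(\theta)$ is convex in $\theta$ and linear in $\theta'$. By the minimax theorem,
$$\min_\theta\max_k\Psi_k(\theta)=\max_{\theta'}\min_\theta\sum_k\theta'_k\Psi_k(\theta)\le0,$$
where the inequality follows by choosing $\theta=\theta'$. Hence $\Psi_k(\hat\theta)\le0$ for all $k$.

Subtracting (10) at $z=u_k$ from (10) at $z=f$ gives
$$\|u_\theta-f\|^2=\Psi_k(\theta)+\sum_j\theta_j\Big(\|u_j-f\|^2-a_{jk}-\tfrac12\|u_j-u_k\|^2\Big).$$
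Taking $\theta=\hat\theta$ proves (9). $\square$

**The estimator.** Let $\hat\mu=u_{\hat\theta}$ be given by Lemma 7 with $u_j=\hat\mu_j$ and, in the original units,
$$a_{jk}=\|\hat\mu_j-y\|^2-\|\hat\mu_k-y\|^2+2\sigma^2\tau(A_j-A_k)+8\sigma^2\log(w_k/w_j).$$
These numbers are antisymmetric because $\tau$ is odd.

*Proof of Theorem 1.* Put $g_{jk}=\hat\mu_j-\hat\mu_k$ and
$$X_{jk}=2\langle g_{jk},\xi\rangle-2\tau(A_j-A_k)-\tfrac12\|g_{jk}\|^2 .$$
Since $y=f+\xi$, inequality (9) reads $\mathcal E_k\le\max_j\big(X_{jk}+8\log(w_j/w_k)\big)$. The vector $g_{jk}$ is affine in $\xi$ with linear part $A_j-A_k$, so Lemma 6 gives $\mathbb Ee^{X_{jk}/8}\le1$. Therefore
$$\mathbb Ee^{\mathcal E_k/8}\le\sum_j\frac{w_j}{w_k}\,\mathbb Ee^{X_{jk}/8}\le\frac1{w_k}.$$
For uniform $w$, summing over $k$ also gives $\mathbb Ee^{\max_k\mathcal E_k/8}\le M^2$. The inequalities of Markov and Jensen now give (3) and (4). $\square$

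**The original procedure needs $\phi$.** Take $n=1$, $f=0$, $\hat\mu_1=0$ and $\hat\mu_2=-sy$ with $s>4$. As a function of the weight $t\in[0,1]$ on $\hat\mu_2$, the criterion [1, (2.2)] has derivative $(t+\frac12)s^2y^2+2sy^2-2s$. This is negative when $y^2\le1/s$, and the procedure then outputs $\hat\mu_2$. Its expected excess loss over $\hat\mu_1$ is at least $s^2\,\mathbb E[y^2\mathbf 1\{y^2\le1/s\}]\asymp\sqrt s$, which is unbounded.

## 4. Proof of Theorem 2

We spread a weak signal over one large block, so that the block can be identified only through a $\chi^2$ statistic. The variance 2 of a squared Gaussian produces the factor of two.

Let $\alpha\ge0$; the case $\alpha=0$ will give the expectation bound. Fix $\epsilon\in(0,1/4)$ and put
$$r=\sqrt{2\log M},\qquad s=(1-\epsilon)r,\qquad b=(1-2\epsilon)(1+\sqrt\alpha)\,r,\qquad N=\lceil1/\epsilon\rceil .$$
Split $n=Md$ coordinates into $M$ blocks of size $d$, with coordinate projections $\Pi_j$. Set
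$$t=b\sqrt{2/d},\qquad A_j=\frac t{1+t}\Pi_j.$$
Draw $K$ uniformly from $\{1,\dots,M\}$, and then draw $f\sim N(0,t\Pi_K)$. Probabilities below refer to the joint law of $(K,f,y)$.

**Reduction.** Given $(y,K)$, the vector $f-A_Ky$ is a centered Gaussian. Also
$$\mathcal E_K=\|\hat\mu-A_Ky\|^2-2\langle\hat\mu-A_Ky,\ f-A_Ky\rangle .$$
Hence, by symmetry, for every $h$,
$$\mathbb P(\mathcal E_K>h)\ge\tfrac12\,\mathbb P(\|\hat\mu-A_Ky\|^2>h),\qquad \mathbb E\mathcal E_K=\mathbb E\|\hat\mu-A_Ky\|^2. \tag{11}$$
Take
$$h=2(1-2\epsilon)b^2=4(1-2\epsilon)^3(1+\sqrt\alpha)^2\log M,$$
and define the list $\mathcal L=\{j:\|\hat\mu-A_jy\|^2\le h\}$.

**The list is short.** Let $d\to\infty$ with $M$ fixed. The vectors $A_jy$ are orthogonal, and $\|A_jy\|^2\to2b^2$ in probability. So, with probability tending to one, all these squared norms exceed $2(1-\epsilon)b^2$.

On that event, by (10), the mean squared distance from any point to any $N$ of these vectors is at least $(1-1/N)\cdot2(1-\epsilon)b^2>h$. Thus $|\mathcal L|<N$, whatever the estimator.

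**A short list misses $K$.** Let $U_j=(\|\Pi_jy\|^2-d)/\sqrt{2d}$. Given $K$, the $U_j$ are independent and converge in law to $N(b\mathbf 1\{j=K\},1)$.

The posterior probability of $K=j$ is proportional to $\exp\big(\frac t{2(1+t)}\|\Pi_jy\|^2\big)$. Among lists of size at most $N$, the one most likely to contain $K$ therefore consists of the indices of the $N$ largest $U_j$. That list misses $K$ if $U_K<s$ and at least $N$ other $U_j$ exceed $s$. With $\Phi$ the standard normal distribution function, we obtain
$$\liminf_{d\to\infty}\ \inf_{\hat\mu}\ \mathbb P(K\notin\mathcal L)\ \ge\ \Phi(s-b)\ \mathbb P\big(\mathrm{Bin}(M-1,\Phi(-s))\ge N\big).$$

As $M\to\infty$, we have $M\Phi(-s)=M^{1-(1-\epsilon)^2+o(1)}\to\infty$, so the last factor tends to one. Moreover $b-s=((1-2\epsilon)\sqrt\alpha-\epsilon)r$.

- If $\alpha>0$, then $\Phi(s-b)\ge M^{-(1-2\epsilon)^2\alpha+o(1)}$, which is of larger order than $M^{-\alpha}$. By (11), $\mathbb P(\mathcal E_K>h)>M^{-\alpha}$ for large $M$ and then large $d$.
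- If $\alpha=0$, then $\Phi(s-b)\to1$. By (11), $\mathbb E\mathcal E_K\ge(1-\epsilon)h$ for large $M$ and then large $d$.

Choose $\epsilon$ small, and bound the average over $(K,f)$ by the supremum. This proves both affine statements.

For deterministic candidates take $n=M$, $\hat\mu_j=be_j$, $f=be_K$ and $U_j=y_j$. The same argument applies with squared norms $b^2$ in place of $2b^2$. $\square$

## 5. Proof of Theorem 3

Since $P_yf=P_yy-P_y\xi$, it suffices to estimate $P_y\xi$. We do this by averaging comparisons over a Gaussian direction in $V(y)$. The dependence of $V(y)$ on the noise then enters only through a Jacobian, which is the norm of a polynomial of degree at most $D$.

The case $D=0$ is trivial. Otherwise, relabel the candidates so that the $n\times D$ matrix $G(y)=[\hat\mu_1(y),\dots,\hat\mu_D(y)]$ has rank $D$ for some $y$. Put
$$J(y)=\det\big(G(y)^TG(y)\big)^{1/2}.$$
By Cauchy–Binet, $J=\|Q\|$, where $Q$ is the vector of $D\times D$ minors of $G$. Its entries are polynomials of degree at most $D$, not all zero. So $J(y)>0$ for almost every $y$. For such $y$, the map $\theta\mapsto G(y)\theta$ is a bijection from $\mathbb R^D$ onto $V(y)$ with Jacobian $J(y)$. On the remaining null set, put $\hat p=0$.

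**Lemma 8.** Let $s_i=2+i/D$ for $0\le i\le D$. There are $c_i\ge0$, depending only on $D$, with $\sum_ic_i\le(12e)^D$, such that for every vector $z$ and matrix $S$,
$$\big(\mathbb EJ(z+S\xi)^2\big)^{1/2}\le\sum_ic_i\,\mathbb EJ(z+s_iS\xi).$$

*Proof.* Gaussian hypercontractivity [6, Chapter 5] states that a real polynomial $R$ of degree at most $D$ in Gaussian variables satisfies $\|R\|_{L^4}\le3^{D/2}\|R\|_{L^2}$. Put $H=J(z+S\xi)$. Applying this to the entries $Q_l$ of $Q(z+S\xi)$ gives
$$\|H\|_{L^4}^2\le\sum_l\|Q_l\|_{L^4}^2\le3^D\|H\|_{L^2}^2 .$$
Hölder's inequality $\|H\|_{L^2}\le\|H\|_{L^1}^{1/3}\|H\|_{L^4}^{2/3}$ then yields $\|H\|_{L^2}\le3^D\,\mathbb EH$.

Next, $s\mapsto Q(z+sS\xi)$ is a polynomial of degree at most $D$. Lagrange interpolation at the nodes $s_i$, evaluated at $s=1$, gives $H\le\sum_i\ell_i\,J(z+s_iS\xi)$, where
$$\ell_i=\prod_{l\ne i}\frac{s_l-1}{|s_l-s_i|}\le\frac{(2D)^D}{i!\,(D-i)!}.$$
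Thus $\sum_i\ell_i\le(4D)^D/D!\le(4e)^D$. Take $c_i=3^D\ell_i$. $\square$

**Step 1: the estimator.** For $\theta\in\mathbb R^D$, write $A_\theta=\sum_{j\le D}\theta_jA_j$ and put
$$S_\theta=(I+A_\theta^TA_\theta)^{-1/2},\qquad T(\theta)=\tau(S_\theta A_\theta S_\theta).$$
The function $T$ is odd and continuous. It is bounded, because $\|S_\theta A_\theta S_\theta\|_{\rm op}\le1$. For $u\in\mathbb R^n$, define
$$L_y(u)=\pi^{-D/2}J(y)\int_{\mathbb R^D}\exp\Big(\tfrac18\big[\langle G(y)\theta,u\rangle-T(\theta)\big]-\|G(y)\theta\|^2\Big)\,d\theta .$$

For fixed $y$, this equals $\mathbb E_\Theta\exp\big(\frac18[\langle Z,u\rangle-T(\Theta)]\big)$, where $Z=G(y)\Theta\sim N(0,P_y/2)$. Replacing $\Theta$ by $-\Theta$ changes the sign of the exponent and leaves the expectation unchanged. By Cauchy–Schwarz, for all $u,u'$,
$$L_y(u)L_y(u')\ge\Big(\mathbb E_\Theta e^{\langle Z,u-u'\rangle/16}\Big)^2=\exp\big(\|P_y(u-u')\|^2/512\big). \tag{12}$$

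On $V(y)$, the function $L_y$ is strictly convex, and it is coercive by (12) with $u'=0$. Let $\hat u$ be its unique minimizer there, and set
$$\hat p=P_yy-\hat u .$$
Then $\hat p-P_yf=P_y\xi-\hat u$. Since $L_y(\hat u)\le L_y(P_y\xi)=L_y(\xi)$, inequality (12) gives
$$\exp\big(\|\hat p-P_yf\|^2/1024\big)\le L_y(\xi).$$
It remains to prove that $\mathbb EL_{f+\xi}(\xi)\le e^{5D}$.

**Step 2: a normalization identity.** Let $g_\theta(z)=G(f+z)\theta$. This is an affine function of $z$ with linear part $A_\theta$. Let $m_\theta$ minimize $\|z\|^2+\|g_\theta(z)\|^2$, and let $q_\theta\ge\|m_\theta\|^2$ be the minimum value. Then
$$\|z\|^2+\|g_\theta(z)\|^2=q_\theta+\|S_\theta^{-1}(z-m_\theta)\|^2 .$$
Consequently, for every $s>0$ and measurable $h\ge0$,
$$\mathbb E\Big[h(s\xi)\,e^{-\|g_\theta(s\xi)\|^2/(2s^2)}\Big]=\det(S_\theta)\,e^{-q_\theta/(2s^2)}\;\mathbb Eh(m_\theta+sS_\theta\xi). \tag{13}$$

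Take $h=J(f+\cdot)$ and integrate over $\theta$. For almost every $y$,
$$J(y)\int e^{-\|G(y)\theta\|^2/(2s^2)}\,d\theta=(2\pi s^2)^{D/2}.$$
Tonelli's theorem therefore gives, for every $s>0$,
$$\int\det(S_\theta)\,e^{-q_\theta/(2s^2)}\;\mathbb EJ(f+m_\theta+sS_\theta\xi)\,d\theta=(2\pi s^2)^{D/2}. \tag{14}$$

**Step 3: a bound for fixed $\theta$.** Put
$$F_\theta(z)=\exp\Big(\tfrac18\big[\langle g_\theta(z),z\rangle-T(\theta)\big]-\tfrac12\|g_\theta(z)\|^2\Big),\qquad z_\theta=m_\theta+S_\theta\xi .$$
By Tonelli's theorem and (13) with $s=1$,
$$\mathbb EL_{f+\xi}(\xi)=\pi^{-D/2}\int\det(S_\theta)\,e^{-q_\theta/2}\;\mathbb E\big[J(f+z_\theta)F_\theta(z_\theta)\big]\,d\theta. \tag{15}$$

Write $g=g_\theta(z_\theta)$ and $\tilde g=S_\theta g$. The vector $\tilde g$ is affine in $\xi$ with linear part $S_\theta A_\theta S_\theta$, and $\|\tilde g\|\le\|g\|$. Also
$$\langle g,z_\theta\rangle=\langle g,m_\theta\rangle+\langle\tilde g,\xi\rangle\le\tfrac14\|g\|^2+q_\theta+\langle\tilde g,\xi\rangle .$$
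It follows that
$$F_\theta(z_\theta)^2\le e^{q_\theta/4}\exp\Big(\tfrac14\big[\langle\tilde g,\xi\rangle-\tau(S_\theta A_\theta S_\theta)\big]-\tfrac1{16}\|\tilde g\|^2\Big).$$
Lemma 6 gives $\mathbb EF_\theta(z_\theta)^2\le e^{q_\theta/4}$.

**Step 4: integration over $\theta$.** Apply Cauchy–Schwarz in (15), followed by Lemma 8:
$$\mathbb EL_{f+\xi}(\xi)\le\pi^{-D/2}\sum_ic_i\int\det(S_\theta)\,e^{-3q_\theta/8}\;\mathbb EJ(f+m_\theta+s_iS_\theta\xi)\,d\theta .$$
Since $2\le s_i\le3$, we have $e^{-3q_\theta/8}\le e^{-q_\theta/(2s_i^2)}$. By (14), each integral is at most $(18\pi)^{D/2}$. Hence
$$\mathbb EL_{f+\xi}(\xi)\le(36\sqrt2\,e)^D\le e^{5D}.$$
This proves (6). The oracle inequality follows from Markov's inequality and the identity $\|\hat p-f\|^2=\|P_yf-f\|^2+\|\hat p-P_yf\|^2$. $\square$

## 6. Proof of Theorem 4

Enumerate the subsets of $\{1,\dots,M\}$ as $I_1,\dots,I_N$. Let $V_k(y)$ be the span of the candidates in $I_k$, and let $D_k=\max_y\dim V_k(y)\le|I_k|$.

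Give each subset of size $s$ the weight $2^{-s-2}\binom Ms^{-1}$. These weights sum to at most $1/2$; add the remaining mass to the full set. Call the resulting probability weights $w_k$, and put
$$\kappa_k=5D_k+\log(1/w_k),\qquad c=1024.$$

Let $P_{jk}$ be the projection onto $V_j(y)+V_k(y)$. Let $\hat p_{jk}=\hat p_{kj}$ be the estimator of Theorem 3 for the candidates in $I_j\cup I_k$. Define
$$e_{jk}=\|\hat p_{jk}-P_{jk}f\|^2,\qquad W=\max_{j,k}\big(e_{jk}/c-\kappa_j-\kappa_k\big).$$
By (6), $\mathbb Ee^W\le\sum_{j,k}w_jw_k=1$. So $W\le x$ with probability at least $1-e^{-x}$.

Let $\tilde\mu$ be given by Lemma 7 with $u_j=\hat p_{jj}$ and
$$a_{jk}=\|u_j-\hat p_{jk}\|^2-\|u_k-\hat p_{jk}\|^2+2c(\kappa_j-\kappa_k).$$
Since $u_j-u_k\in V_j(y)+V_k(y)$, the $j$th term in (9) equals
$$2\langle u_j-u_k,\ \hat p_{jk}-P_{jk}f\rangle-\tfrac12\|u_j-u_k\|^2-2c(\kappa_j-\kappa_k).$$
This is at most $2e_{jk}-2c(\kappa_j-\kappa_k)\le2c(W+2\kappa_k)$. Moreover, $\|u_k-f\|^2=\operatorname{dist}(f,V_k(y))^2+e_{kk}$ and $e_{kk}\le c(W+2\kappa_k)$. Therefore, for all $k$,
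$$\|\tilde\mu-f\|^2\le\operatorname{dist}(f,V_k(y))^2+3c\,(W+2\kappa_k).$$
Choose $I_k$ to be the support of $\theta$ or the full set, and use $\binom Ms\le(eM/s)^s$. This gives (7).

For (8) we use Maurey's sampling argument with $y$ held fixed. Given $\theta\in\Lambda$, average $s$ candidates drawn independently with probabilities $\theta_j$. The expected squared distance from this average to $f$ is at most $\|\hat\mu_\theta-f\|^2+\rho^2/s$. Hence some $s$-sparse combination meets this bound. Apply (7) to that combination, and also to $\theta$ itself. $\square$

## 7. Proof of Proposition 5

Put $\omega^2=\frac12\log n$ and $\epsilon=e^{-\omega^2}=n^{-1/2}$. Let $\varphi_v$ be the $N(0,v)$ density. Draw a uniform sign $K\in\{+,-\}$. Given $K=\pm$, draw the coordinates $f_i$ independently from the density $\varphi_1(t)(1\pm\sin2\omega t)$.

By Gaussian convolution, given $K=\pm$, the $y_i$ are independent with density
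$$p_\pm(z)=\varphi_2(z)(1\pm\epsilon\sin\omega z).$$
Our two candidates are the posterior means $\hat\mu_\pm=\mathbb E[f\mid y,K=\pm]$. By Tweedie's formula [5], they apply to each coordinate the function
$$z+(\log p_\pm)'(z)=\frac z2\pm\frac{\epsilon\omega\cos\omega z}{1\pm\epsilon\sin\omega z}.$$
Its derivative is $\frac12+O(\epsilon\omega^2)$ uniformly in $z$, and so lies in $(0,1)$ for large $n$.

Let $r=\mathbb P(K=+\mid y)$. Every estimator satisfies
$$\mathbb E\mathcal E_K=\mathbb E\|\hat\mu-\hat\mu_K\|^2\ge\mathbb E\big[r(1-r)\|\hat\mu_+-\hat\mu_-\|^2\big]. \tag{16}$$

First,
$$\|\hat\mu_+-\hat\mu_-\|^2\ge4\epsilon^2\omega^2\sum_i\cos^2\omega y_i=(1+o_{\mathbb P}(1))\log n,$$
by Chebyshev's inequality and the fact that $\mathbb E[\cos^2\omega y_i\mid K]\to1/2$.

Second,
$$\log\frac r{1-r}=\sum_i\log\frac{1+\epsilon\sin\omega y_i}{1-\epsilon\sin\omega y_i}.$$
For large $n$, each summand is an odd function of $y_i$ bounded by $3\epsilon$. Its mean given $K$ is therefore at most $3\epsilon^2$ in absolute value. The sum has second moment at most $9+9=18$, so it lies in $[-6,6]$ with probability at least $1/2$.

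Thus, with probability at least $1/3$ for large $n$, the factor $r(1-r)$ is bounded below by an absolute constant and $\|\hat\mu_+-\hat\mu_-\|^2\ge\frac12\log n$. The right side of (16) is then at least $c\log n$. Bounding the average over $(K,f)$ by the supremum completes the proof. $\square$
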